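\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Opt}{\mathrm{OPT}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\wcol}{\mathrm{wcol}}

\title{Lossy Kernels for Connected Dominating Set\\ by Greedy Selection and Repair}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An $\alpha$-approximate (bi-)kernel shrinks an instance to a size bounded in the parameter~$k$ and loses at most a factor $\alpha$ in the quality of solutions. Eiben, Kumar, Mouawad, Panolan and Siebertz constructed such (bi-)kernels of polynomial size, for every $\alpha>1$, for \textsc{Connected Dominating Set} on biclique-free, bounded expansion and nowhere dense classes. We give a short proof of their theorem with a single algorithm for all three settings. It selects a few vertices to be dominated in every ball, deletes other vertices for as long as it can, and repairs the final solution greedily. The proof needs no exchange argument, projection closure, Steiner tree computation or approximation algorithm for domination. It also gives more: for every radius~$r$, \textsc{Connected Distance-$r$ Dominating Set} has $\alpha$-approximate bi-kernels with $\Oh(k)$ vertices on bounded expansion classes, and with $\Oh(k^{1+\delta})$ vertices, for any $\delta>0$, on nowhere dense classes. The latter bound answers a question of Eiben et al.
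\end{abstract}

\section{Introduction}

Kernelization measures how far an instance of a parameterized problem can be shrunk in polynomial time. A classical kernel has to preserve the exact answer, and for many problems with a connectivity constraint this rules out polynomial size. The \emph{lossy kernels} of Lokshtanov et al.~\cite{LPRS} only have to preserve approximate solutions.

In a parameterized vertex-subset minimization problem, the \emph{value} $\val(D)$ of a set $D$ for an instance $(I,k)$ is $\min\{|D|,k+1\}$ if $D$ is feasible, and $\infty$ otherwise. The least value is denoted by $\Opt(I,k)$.

\begin{definition}
An \emph{$\alpha$-approximate pre-processing algorithm} consists of two polynomial-time algorithms. The \emph{reduction algorithm} maps $(I,k)$ to an instance $(I',k')$. The \emph{solution lifting algorithm}, given both instances and a solution $D'$ for $(I',k')$, finds a solution $D$ for $(I,k)$ with
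\[
\frac{\val(D)}{\Opt(I,k)}\le\alpha\cdot\frac{\val(D')}{\Opt(I',k')}.
\]
If the size of $(I',k')$ is bounded in terms of $k$, the pair is an \emph{$\alpha$-approximate bi-kernel}. It is an \emph{$\alpha$-approximate kernel} if, in addition, both instances belong to the same problem.
\end{definition}

\paragraph{Sparse graphs and domination.}
All graphs are finite and simple. We write $N^G_\rho[D]$ for the set of vertices at distance at most $\rho$ from $D$ in $G$, and omit $G$ when it is clear. A \emph{connected set} is a non-empty vertex set that induces a connected subgraph.

\begin{definition}
A graph is \emph{$K_{d,d}$-free} if it has no subgraph $K_{d,d}$. For a class $\Cc$, let $\Cc_\rho$ consist of the graphs that can be turned into a subgraph of a member of $\Cc$ by subdividing each edge at most $\rho$ times. The class $\Cc$ has \emph{bounded expansion} if every $\Cc_\rho$ has bounded average degree. It is \emph{nowhere dense} if every $\Cc_\rho$ has bounded clique number.
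\end{definition}

Bounded expansion implies nowhere denseness, and both properties survive closing the class under subgraphs. See~\cite{Sparsity} for background.

\begin{definition}
In \textsc{Connected Distance-$r$ Dominating Set} ($r$-CDS), the feasible solutions for $(G,k)$ are the connected sets $D$ with $N_r[D]=V(G)$. The case $r=1$ is \textsc{Connected Dominating Set} (CDS). In the subset version $r$-SCDS, the feasible solutions for $((G,Y),k)$ are the connected sets $D$ with $Y\subseteq N_r[D]$.
\end{definition}

Without the connectivity constraint, domination has polynomial kernels on biclique-free graphs~\cite{PRS}. For every radius it has linear bi-kernels on bounded expansion classes~\cite{Drange} and almost linear ones on nowhere dense classes~\cite{Eickmeyer}. The last two results use \emph{domination cores}, introduced by Dawar and Kreutzer~\cite{DK}: small sets whose domination by a small or optimal set forces domination of the whole graph. In contrast, CDS has no polynomial kernel on graphs of bounded degeneracy~\cite{CPPW}, nor on some classes of bounded expansion~\cite{Drange}, unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$.

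Eiben et al.~\cite{EKMPS} showed that an arbitrarily small loss removes this obstacle. They obtained $(1+\eps)$-approximate kernels of size $k^{\Oh(d^2/\eps)}$ for CDS on $K_{d,d}$-free graphs, linear bi-kernels for CDS on bounded expansion classes, and polynomial bi-kernels for $r$-CDS on nowhere dense classes, with a degree independent of $\eps$. Since then, the construction of cores has been streamlined by Fabia\'nski et al.~\cite{FPST}, using semi-ladders, and by Einarson and Reidl~\cite{ER}, using water lilies. Chatterjee et al.~\cite{CGSSU} built on the framework of~\cite{EKMPS} to obtain a lossy compression of size $k^{\Oh(d^2/\eps)}$ on $d$-semi-ladder-free graphs. For the two bounds whose exponent is independent of $\eps$, we know of no proofs other than the original ones~\cite{EKMPS,Siebertz}.

\paragraph{Our results.}
We prove the following form of the theorem of Eiben et al. The restriction $\eps\le1$ is harmless, as the kernel for $\eps=1$ serves for all larger $\eps$.

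\begin{theorem}\label{thm:main}
Let $0<\eps\le1$, and let $d$ and $r$ be positive integers.
\begin{enumerate}
\item[(1)] On $K_{d,d}$-free graphs, CDS has a $(1+\eps)$-approximate kernel with $k^{\Oh(d^2/\eps)}$ vertices.
\item[(2)] On every class of bounded expansion, $r$-CDS has a $(1+\eps)$-approximate bi-kernel with $\Oh(k)$ vertices.
\item[(3)] On every nowhere dense class and for every $\delta>0$, $r$-CDS has a $(1+\eps)$-approximate bi-kernel with $\Oh(k^{1+\delta})$ vertices.
\end{enumerate}
The output graph is an induced subgraph of the input graph. In (2) and (3) the target problem is $r$-SCDS, and the hidden factors depend on the class, $r$, $\eps$ and $\delta$.
\end{theorem}

Part~(2) extends the original statement from $r=1$ to all $r$. Part~(3) is the almost linear bound asked for in the conclusion of~\cite{EKMPS}. That paper also has a conditional lower bound for somewhere dense classes, which is independent of the kernels and which we do not revisit.

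Two ideas shorten the proof. First, a lossy kernel does not need an exact core. Our core has few vertices in each ball, so its size is bounded at once in terms of $k$. A set that dominates it may miss other vertices, but a double count shows that greedy repair is cheap (Lemma~\ref{lem:repair}). This replaces the exchange cores of~\cite{EKMPS}, the decomposition from~\cite{Drange} behind them, and the cores imported from~\cite{KRS}. Second, we output any minimal subgraph that can imitate all small connected sets, and bound its size by one induction (Lemma~\ref{lem:small}). This replaces both tree closure lemmas of~\cite{EKMPS} and their auxiliary graphs. We quote only the Sauer--Shelah lemma, the polynomial-time solvability of linear programs, and two textbook properties of sparse classes (Theorems~\ref{thm:wcol} and~\ref{thm:uqw}).

Several ingredients are borrowed, although we prove them here. The two-stage plan and the cutting and rejoining of solutions (Propositions~\ref{prop:split} and~\ref{prop:connect}) come from~\cite{EKMPS}. The bounds on semi-ladders, and the pigeonhole argument behind Lemma~\ref{lem:core}(a), come from~\cite{FPST}; that argument has precursors in~\cite{PRS,EKMPS}. Lemma~\ref{lem:repair} is related to a principle from distributed domination, namely that few vertices have a neighborhood that is hard to dominate by others~\cite{LPW,KSV}. Like Dvo\v{r}\'ak's approximation algorithm~\cite{Dvorak}, it charges to the least vertex of a path. Locating a set through its largest vertex, as we do in Lemma~\ref{lem:small}, is a device from work on neighborhood complexity~\cite{RSS,Eickmeyer}.

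\paragraph{Organization.}
Section~\ref{sec:general} presents the algorithm, which has one free parameter $p$. We take $p=2k$ for biclique-free graphs in Section~\ref{sec:biclique}, a constant for bounded expansion classes in Section~\ref{sec:be}, and a small power of $k$ for nowhere dense classes in Section~\ref{sec:nd}.

\section{A general framework}\label{sec:general}

Throughout the paper we fix $r\ge1$ and $0<\eps\le1$, and put
\[
t=\lceil 3(2r+1)/\eps\rceil,\qquad \beta=1+(2r+1)/t .
\]
Then $\beta^2\le(1+\eps/3)^2\le1+\eps$. A \emph{ball} is a set $N_r[x]$, and $D$ \emph{dominates} $Z$ if $Z\subseteq N_r[D]$. Disconnected graphs have no feasible solution, and instances with $k\le1$ are solved by trying every vertex. We therefore assume that the input graph $G$ is connected and that $k\ge2$.

\begin{definition}
A \emph{semi-ladder of order $\ell$} consists of vertices $z_1,\dots,z_\ell$ and sets $B_i=N_{\rho_i}[x_i]$ with $0\le\rho_i\le r$, such that $z_1,\dots,z_{i-1}\in B_i$ and $z_i\notin B_i$ for $1\le i\le\ell$. The \emph{profile} of a non-empty vertex set $T$ on a vertex set $A$ is the function that maps $a\in A$ to
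\[
\dist^*(a,T)=\min\{\dist(a,T),\,r+1\}.
\]
\end{definition}

In a semi-ladder the vertices $z_i$ are pairwise distinct, and so are the sets $B_i$.

\begin{proposition}\label{prop:profiles}
In a graph with no semi-ladder of order $\ell$, the sets of at most $q$ vertices have at most $(|A|+1)^{(r+1)\ell q}$ profiles on any set $A$.
\end{proposition}

\begin{proof}
The Sauer--Shelah lemma~\cite{Sauer,Shelah} says that a family of more than $\sum_{i<\ell}\binom{|A|}{i}$ subsets of $A$ shatters some $\ell$-element set, that is, its members cut out every subset of that set. An $\ell$-element set shattered by the sets $N_\rho[x]\cap A$ with $0\le\rho\le r$ would give a semi-ladder of order $\ell$. Hence there are at most $(|A|+1)^\ell$ such sets. The profile of a vertex is determined by $r+1$ of them, and the profile of a set is the minimum of the profiles of its vertices.
\end{proof}

We now construct the core. A \emph{fractional cover} of a set $S$ by a family of balls assigns non-negative weights to these balls so that every vertex of $S$ lies in balls of total weight at least~$1$. Its \emph{weight} is the sum of all weights.

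\begin{definition}[$p$-core]\label{def:core}
Let $p\ge2$ be an integer. Start with $Z=\emptyset$ and scan the vertices of $G$ in a fixed order. When $z$ is scanned, look for a vertex $x\in N_r[z]$ such that the current set $Z\cap N_r[x]$ has \emph{no} fractional cover of weight at most $p$ by balls that miss $z$. If there is one, record it as $x(z)$ and skip $z$. Otherwise, insert $z$ into $Z$. The final set $Z$ is the \emph{$p$-core} of $G$.
\end{definition}

Each test is a linear program, so the construction takes polynomial time.

\begin{lemma}\label{lem:core}
The $p$-core $Z$ has the following properties.
\begin{enumerate}
\item[(a)] If $G$ has no semi-ladder of order $\ell$, then $|Z\cap B|<p^\ell$ for every ball $B$.
\item[(b)] If $z\notin Z$, then every set of at most $p$ vertices that dominates $Z\cap N_r[x(z)]$ also dominates~$z$.
\item[(c)] $N_{2r}[Z]=V(G)$.
\end{enumerate}
\end{lemma}

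\begin{proof}
For (a), suppose that $S_\ell=Z\cap B$ has at least $p^\ell$ vertices. For $i=\ell,\dots,1$, given $S_i\subseteq Z\cap B$ with $|S_i|\ge p^i$, let $z_i$ be the vertex of $S_i$ that was inserted last. As $z_i\in B$ was not skipped, $S_i\setminus\{z_i\}$ has a fractional cover of weight at most $p$ by balls that miss $z_i$. By averaging, one of these balls, $B_i$, contains at least $\lceil(p^i-1)/p\rceil=p^{i-1}$ vertices of $S_i$. Put $S_{i-1}=S_i\cap B_i$. The vertices $z_i$ and the balls $B_i$ form a semi-ladder of order $\ell$, a contradiction.

For (b), the balls around a set violating the statement would miss $z$ and cover $Z\cap N_r[x(z)]$. They would also cover the part of this set that was present when $z$ was scanned, contrary to the choice of $x(z)$. In particular $Z\cap N_r[x(z)]\ne\emptyset$, which gives (c).
\end{proof}

\begin{definition}[Repair]
To \emph{repair} a set $D$ that dominates $Z$, repeatedly pick a vertex $z$ that is not yet dominated and add $x(z)$ to the set, until all of $G$ is dominated. We call $p$ \emph{adequate} for $(G,k)$ if the repair adds at most $|D|/t$ vertices whenever $D$ dominates $Z$ and $|D|\le k$.
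\end{definition}

To handle connectivity we cut solutions into small pieces and later join the pieces again.

\begin{proposition}\label{prop:split}
Every connected set $D$ is, for some $h\le|D|/t$, a union of $h+1$ connected sets that have at most $2t$ vertices each and whose sizes sum to $|D|+h$.
\end{proposition}

\begin{proof}
Root a spanning tree of $G[D]$. While the tree has more than $t$ vertices, take a deepest vertex $v$ with at least $t$ proper descendants. The subtree of each child of $v$ has at most $t$ vertices, so some of these subtrees together have between $t$ and $2t-1$ vertices. Make them and $v$ a piece, and delete them from the tree, keeping $v$. After $h\le|D|/t$ rounds, the rest of the tree is the last piece. Each round counts one vertex one extra time.
\end{proof}

\begin{proposition}\label{prop:connect}
Let $X$ be a connected set in a graph $G$, let $X\subseteq N_\rho[D]$, and suppose that $G[D]$ has at most $h+1$ components. In polynomial time one can find a connected set $D'$ with $X\subseteq N_\rho[D']$ and $|D'|\le|D|+2\rho h$. If $X=V(G)$, then $D\subseteq D'$.
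\end{proposition}

\begin{proof}
Discard the components at distance more than $\rho$ from $X$. Suppose that several components remain, and let $C$ be one of them. The sets $N_\rho[C]$ and $N_\rho[D\setminus C]$ both meet $X$ and together cover it, so they intersect or are joined by an edge. Thus a path with at most $2\rho$ inner vertices joins $C$ to another component. Add these vertices to $D$, and repeat at most $h$ times in total.
\end{proof}

\begin{definition}
Let $Y\subseteq V(G)$. An induced subgraph $H$ of $G$ that contains $Y$ is \emph{$Y$-faithful} if for every connected set $T$ of $G$ with $|T|\le2t$ there is a connected set $T'$ of $H$ with
\[
|T'|\le|T|\qquad\text{and}\qquad Y\cap N_r^G[T]\subseteq N_r^H[T'].
\]
\end{definition}

Since $t$ is constant, faithfulness can be tested in polynomial time by listing all $T$ and $T'$. It holds for $G$ and is preserved when vertices are added to $H$. So deleting single vertices for as long as faithfulness is kept yields an inclusion-minimal $Y$-faithful subgraph.

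\begin{theorem}\label{thm:general}
Let $\Cc$ be a class of graphs with no semi-ladder of order $\ell$. Suppose that $p=p(k)$ is computable in polynomial time and is adequate for all $(G,k)$ with $G\in\Cc$. Then there is a $(1+\eps)$-approximate pre-processing algorithm from $r$-CDS on $\Cc$ to $r$-SCDS. Its output is either a one-vertex instance or an instance $((H,Y),k)$ in which $|Y|\le(4r+1)kp^\ell$ and $H$ is a minimal $Y$-faithful subgraph of $G$.
\end{theorem}

We prove the theorem in four steps.

\paragraph{The reduction algorithm.}
Compute the $p$-core $Z$. If $|Z|>kp^\ell$, then by Lemma~\ref{lem:core}(a) no $k$ vertices dominate $G$, and every feasible solution has the optimal value $k+1$. In this case we output a one-vertex instance, lift every solution to $V(G)$, and are done.

Otherwise, Lemma~\ref{lem:core}(c) and Proposition~\ref{prop:connect} with $\rho=2r$ give a connected set $Y\supseteq Z$ with $|Y|\le(4r+1)|Z|$. Compute a minimal $Y$-faithful subgraph $H$ and output $((H,Y),k)$.

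\paragraph{Approximation guarantee.}
Let $D^*$ be a smallest connected set that dominates $G$. Cut it into $h+1$ pieces by Proposition~\ref{prop:split}, and replace each piece $T$ by the set $T'$ that faithfulness provides. The union of the new pieces dominates $Y$ in $H$, has at most $|D^*|+h$ vertices, and has at most $h+1$ components. Apply Proposition~\ref{prop:connect} in $H$ with $X=Y$ and $\rho=r$. We obtain a connected set $D^\circ$ that dominates $Y$ in $H$ and satisfies $|D^\circ|\le|D^*|+(2r+1)h\le\beta|D^*|$. Capping at $k+1$ preserves this inequality, so
\begin{equation}\label{eq:opt}
\Opt((H,Y),k)\le\beta\cdot\Opt(G,k).
\end{equation}

\paragraph{The solution lifting algorithm.}
Let $D'$ be a solution for $((H,Y),k)$. If it is infeasible or has more than $k$ vertices, return $D=V(G)$. Otherwise $D'$ is connected and dominates $Z$ in $G$. Repair it, which adds $m\le|D'|/t$ vertices and leaves at most $m+1$ components. Proposition~\ref{prop:connect} with $X=V(G)$ then gives a connected set $D$ that dominates $G$ and has at most $|D'|+(2r+1)m\le\beta|D'|$ vertices, and we return it. In all cases
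\begin{equation}\label{eq:lift}
\val(D)\le\beta\cdot\val(D').
\end{equation}

\paragraph{The final step.}
By \eqref{eq:opt} and \eqref{eq:lift}, the ratio $\val(D)/\Opt(G,k)$ exceeds $\val(D')/\Opt((H,Y),k)$ by a factor of at most $\beta^2\le1+\eps$. \qed

\medskip
For each kind of class, it remains to choose an adequate $p$ and to bound the size of $H$.

\section{Biclique-free graphs}\label{sec:biclique}

Here $r=1$, and we can afford a core that needs no repair.

\begin{lemma}\label{lem:kdd}
For $r=1$, a $K_{d,d}$-free graph has no semi-ladder of order $3d$.
\end{lemma}

\begin{proof}
In such a semi-ladder, the distinct sets $B_{2d+1},\dots,B_{3d}$ all contain $z_1,\dots,z_{2d}$. They therefore have radius $1$ and $d$ distinct centers. At least $d$ of $z_1,\dots,z_{2d}$ are not among these centers, and so are adjacent to all of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
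Take $\ell=3d$ and $p=2k$. By Lemma~\ref{lem:core}(b), every set of at most $2k$ vertices that dominates $Z$ dominates $G$. Thus $p$ is adequate, and Theorem~\ref{thm:general} applies with $|Y|\le5k(2k)^{3d}$.

For every profile on $Y$ of a connected set of at most $2t$ vertices in $H$, choose a smallest connected set of $H$ with that profile. Since $r=1$, these sets together with $Y$ induce a $Y$-faithful subgraph, which is all of $H$ by minimality. As $H$ is $K_{d,d}$-free, Proposition~\ref{prop:profiles} gives
\[
|V(H)|\le|Y|+2t\,(|Y|+1)^{12dt}=k^{\Oh(d^2/\eps)}.
\]

To obtain a kernel, we forget $Y$ and output the CDS instance $(H,k)$. Its feasible solutions are feasible for $((H,Y),k)$, so \eqref{eq:lift} still holds. We check that $\Opt(H,k)\le\beta\cdot\Opt(G,k)$. If $|D^*|\le k$, then $D^\circ$ dominates $Z$ and has at most $\beta k\le2k$ vertices. It therefore dominates $G$, and hence the induced subgraph $H$. If $|D^*|>k$, it suffices that $(H,k)$ has some feasible solution. This is so because the component of $H$ that contains $Y$ is itself $Y$-faithful, which makes $H$ connected by minimality.
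\end{proof}

\section{Bounded expansion graphs}\label{sec:be}

This section contains the two main lemmas. We state them in terms of weak coloring numbers, so that they also apply to nowhere dense classes.

\subsection{Preliminaries}

\begin{definition}[Weak coloring numbers~\cite{KY}]
Given a linear order on the vertices of a graph $F$, let $W_s[v]$ be the set of vertices $u$ for which some walk of length at most $s$ from $v$ to $u$ has $u$ as its least vertex. Put $W_s[A]=\bigcup_{v\in A}W_s[v]$. The number $\wcol_s(F)$ is the minimum, over all orders, of $\max_v|W_s[v]|$.
\end{definition}

Note that $v\in W_s[v]\subseteq W_{s+1}[v]$. We shall often use that the least vertex of a $u$--$v$ walk of length at most $s$ lies in $W_s[u]\cap W_s[v]$.

\begin{theorem}[\cite{Zhu,NO11}]\label{thm:wcol}
Let $\Cc$ be a class of graphs, let $s\ge1$, and let $F$ range over the subgraphs of members of $\Cc$. If $\Cc$ has bounded expansion, then $\wcol_s(F)$ is bounded by a constant. If $\Cc$ is nowhere dense, then for every $\eta>0$ there is an integer $\gamma$ with $\wcol_s(F)\le\gamma|V(F)|^\eta$ for all $F$.
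\end{theorem}

\begin{theorem}[Uniform quasi-wideness~\cite{NO10,NO11}]\label{thm:uqw}
For every nowhere dense class $\Cc$ and every $r$ there is $\sigma$ such that for every $m$ there is $\ell$ with the following property. If $F\in\Cc$ and $A\subseteq V(F)$ has at least $\ell$ vertices, then there is a set $S$ of at most $\sigma$ vertices such that $A\setminus S$ contains $m$ vertices at pairwise distance more than $2r$ in $F-S$.
\end{theorem}

\begin{lemma}[\cite{FPST}]\label{lem:ladder}
For every nowhere dense class $\Cc$ there is $\ell$ such that no subgraph of a member of $\Cc$ has a semi-ladder of order $\ell$.
\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:uqw} to the closure of $\Cc$ under subgraphs, with $m=2(r+2)^\sigma+1$. Suppose that a graph $F$ in this closure has a semi-ladder of order $\ell$, and take $A=\{z_1,\dots,z_\ell\}$. Three of the resulting $m$ vertices, say $z_h,z_i,z_j$ with $h<i<j$, have the same profile on $S$ in $F$. There are paths of length at most $\rho_j\le r$ from $x_j$ to $z_h$ and to $z_i$, and one of them must meet $S$. Equality of the profiles now gives $\dist(x_j,z_j)\le\rho_j$, contrary to $z_j\notin B_j$.
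\end{proof}

\subsection{Analyzing the domination core}

Every vertex added by the repair has a ball in which the core is expensive to dominate. The next lemma charges this expense to the original set.

\begin{lemma}\label{lem:repair}
Let $D$ dominate the $p$-core $Z$ of $G$, and suppose that the repair adds more than $|D|/t$ vertices to $D$. Then $G$ has a subgraph $F$ with at most $4r|D||Z|$ vertices such that $p<(r+2)\,t\cdot\wcol_{2r}(F)$.
\end{lemma}

\begin{proof}
Let $m=\lfloor|D|/t\rfloor+1$. As $D\neq\emptyset$ and $t\ge2$, we have $m\le|D|$. Let $x_1,\dots,x_m$ be the first $m$ added vertices, and put $D_i=D\cup\{x_1,\dots,x_{i-1}\}$. We have $x_i=x(z)$ for some $z$ that $D_i$ does not dominate. Hence, by Lemma~\ref{lem:core}(b),
\begin{equation}\label{eq:hard}
\text{every subset of $D_i$ that dominates $Z\cap N_r^G[x_i]$ has more than $p$ vertices.}
\end{equation}

Let $F$ consist of the vertices $u\in D\cup\{x_1,\dots,x_m\}$ together with one shortest path from each such $u$ to each vertex of $Z\cap N_r^G[u]$. Then $|V(F)|\le2|D|(1+r|Z|)\le4r|D||Z|$. Put $c=\wcol_{2r}(F)$ and order $V(F)$ accordingly. From now on, distances and the sets $W_{2r}[\cdot]$ refer to $F$.

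Say that $x_i$ \emph{improves} a vertex $w$ if $\dist(x_i,w)\le r$ and $\dist(x_i,w)<\dist(D_i,w)$. Each improvement lowers the distance from $w$ to the current set to a new value in $\{0,\dots,r\}$, so $w$ is improved at most $r+1$ times. We define two subsets of $D_i$:
\begin{itemize}
\item $A_i$ consists of one vertex of $D_i$ nearest to $w$, for each $w\in W_{2r}[x_i]$;
\item $A_i'$ consists of all $u\in D$ such that $x_i$ improves some vertex of $W_{2r}[u]$.
\end{itemize}
Then $|A_i|\le c$, and each $u\in D$ lies in at most $(r+1)c$ of the sets $A_i'$.

We claim that $A_i\cup A_i'$ dominates every $y\in Z\cap N_r^G[x_i]$. Choose $u\in D$ that dominates~$y$. In $F$ there are paths $P$ from $x_i$ to $y$ and $Q$ from $u$ to $y$, each of length at most $r$. The least vertex $w$ of $P\cup Q$ lies in $W_{2r}[x_i]\cap W_{2r}[u]$. Let $a\in A_i$ be the vertex chosen for $w$.
\begin{itemize}
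\item If $w$ is on $Q$, then $\dist(a,w)\le\dist(u,w)$, so $a$ dominates $y$.
\item If $w$ is on $P$ and $x_i$ does not improve $w$, then $\dist(a,w)\le\dist(x_i,w)$, so $a$ dominates $y$.
\item If $x_i$ improves $w$, then $u\in A_i'$, and $u$ dominates $y$.
\end{itemize}
This proves the claim. By \eqref{eq:hard} we get $p<c+|A_i'|$, and summing over $i$ gives
\[
p|D|/t<pm<cm+(r+1)c|D|\le(r+2)c|D|.\qedhere
\]
\end{proof}

\subsection{Reducing connectors and dominators}

We next bound the size of minimal faithful subgraphs. The idea is to look at the least vertex of a small connected set. Either we can afford to keep this vertex and split the set there, or the set reaches $Y$ through a few vertices and can be replaced as a whole. We use the constants
\[
q=2t,\qquad s=r+q,\qquad e=1+q+(r+1)\ell q .
\]

\begin{lemma}\label{lem:small}
Let $Y\neq\emptyset$, and let $H$ be a minimal $Y$-faithful subgraph of $G$. If $H$ has no semi-ladder of order $\ell$ and $c=\wcol_{2s}(H)$, then
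\[
|V(H)|\le(r+1)(q+1)(c+1)^e\,|Y|.
\]
\end{lemma}

\begin{proof}
We work in $H$, with an order that witnesses $\wcol_{2s}(H)=c$. Put $Y_0=Y$ and $Y_{j+1}=W_s[Y_j]$. These sets form an increasing chain, and $|Y_q|\le c^q|Y|$. For each $w\in Y_q$ and each profile on $W_{2s}[w]$ of a connected set with at most $q$ vertices, choose a smallest connected set with that profile as its \emph{representative}. Let $K$ be the union of $Y_q$ and all representatives. By Proposition~\ref{prop:profiles},
\[
|K|\le\bigl(1+q(c+1)^{(r+1)\ell q}\bigr)\,c^q\,|Y|.
\]

\begin{claim}
Let $j\ge0$, and let $T$ be a connected set with $|T|+j\le q$. There is a connected set $T'\subseteq K$ with $|T'|\le|T|$ and $\dist^*(y,T')\le\dist^*(y,T)$ for all $y\in Y_j$.
\end{claim}

\begin{proof}[Proof of the Claim]
We use induction on $|T|$. Let $v$ be the least vertex of $T$, and note that $j+1\le q$.

Suppose first that $v\in Y_{j+1}$. Apply the induction hypothesis, with $j+1$ in place of $j$, to each component $T_i$ of $H[T]-v$. Let $T'$ consist of $v$ and the resulting sets $T_i'$. Since $v\in Y_{j+1}$ has a neighbor in $T_i$, it has distance at most $1$ from $T_i'$. So $T'$ is connected. The other requirements follow from $Y_j\subseteq Y_{j+1}\subseteq K$.

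Now suppose that $v\notin Y_{j+1}$. Only the vertices $y\in Y_j\cap N_r[T]$ matter, and if there are none, any single vertex of $K$ serves as $T'$. For each such $y$, take a shortest path $P_y$ from $y$ to $T$ and continue it inside $T$ to $v$, with total length at most $s$. The least vertex $w_y$ of this walk lies in $W_s[y]\subseteq Y_{j+1}$ and in $W_s[v]$. In particular $w_y\ne v$. Thus $w_y$ is smaller than every vertex of $T$, and it lies on $P_y$.

Let $w\in Y_{j+1}$ be the largest of the vertices $w_y$. The two walks that witness $w,w_y\in W_s[v]$ form a walk from $w$ to $w_y$ whose least vertex is $w_y$. Hence every $w_y$ lies in $W_{2s}[w]$. Let $T'$ be the representative of the profile of $T$ on $W_{2s}[w]$. Then $|T'|\le|T|$, and since $\dist(w_y,T)\le r$,
\[
\dist(y,T')\le\dist(y,w_y)+\dist(w_y,T')=\dist(y,w_y)+\dist(w_y,T)=\dist(y,T).\qedhere
\]
\end{proof}

Extend $K$ to $K'$ by adding a shortest path from each $u\in K$ to each vertex of $W_r[u]$. Then $|K'|\le(r+1)c|K|$. Two vertices $u,u'\in K$ at distance at most $r$ in $H$ have the same distance in $H[K']$, because the least vertex of a shortest path between them lies in $W_r[u]\cap W_r[u']$. With the claim for $j=0$, this shows that $H[K']$ is a $Y$-faithful subgraph of $H$, and hence of $G$. By minimality $K'=V(H)$, and the bound follows.
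\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
Take $\ell$ from Lemma~\ref{lem:ladder}. By Theorem~\ref{thm:wcol}, some integer $c$ bounds $\wcol_{2s}$, and hence $\wcol_{2r}$, on all subgraphs of members of the class. By Lemma~\ref{lem:repair}, the constant $p=(r+2)tc$ is adequate. Theorem~\ref{thm:general} and Lemma~\ref{lem:small} give a bi-kernel with at most $(r+1)(q+1)(c+1)^e(4r+1)p^\ell\cdot k$ vertices.
\end{proof}

\section{Nowhere dense graphs}\label{sec:nd}

On a nowhere dense class the weak coloring numbers may grow with the number of vertices. Our two lemmas, however, use them only for the small graphs $F$ and $H$, and never for $G$. All that is left is a calculation.

\begin{proof}[Proof of Theorem~\ref{thm:main}(3)]
Take $\ell$ from Lemma~\ref{lem:ladder}, and define $s$ and $e$ as before. Choose a rational $\eta>0$ so small that
\[
\ell\eta\le\tfrac12,\qquad e\eta<1,\qquad\frac{1+4\ell\eta}{1-e\eta}\le1+\delta .
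\]
Theorem~\ref{thm:wcol} gives an integer $\gamma$ with $\wcol_{2r}(F)\le\wcol_{2s}(F)\le\gamma|V(F)|^\eta$ for all subgraphs $F$ of members of the class. Put $b=4r(r+2)t\gamma$ and $p=\lceil b^2k^{4\eta}\rceil$.

Suppose that $p$ is not adequate, and let a set $D$ with $|D|\le k$ witness this. As $D$ dominates $Z$, Lemma~\ref{lem:core}(a) gives $|Z|\le kp^\ell$. Lemma~\ref{lem:repair} then yields the contradiction
\[
p<(r+2)t\gamma\,(4rk^2p^\ell)^\eta\le b\,k^{2\eta}\sqrt p\le p .
\]
So Theorem~\ref{thm:general} applies, with $|Y|\le(4r+1)kp^\ell=\Oh(k^{1+4\ell\eta})$. For $n=|V(H)|$, Lemma~\ref{lem:small} gives $n=\Oh(n^{e\eta}|Y|)$. Therefore $n^{1-e\eta}=\Oh(k^{1+4\ell\eta})$, and $n=\Oh(k^{1+\delta})$.
\end{proof}

\section{Conclusion}

Eiben et al.\ spend the permitted loss on connectivity alone. Spending part of it on domination makes it possible to build the core by a local rule, and one algorithm then covers all three kinds of classes. The algorithm knows the class only through $p$ and $\ell$; the weak coloring orders appear only in the analysis. We have not optimized the running time, which is $|V(G)|^{\Oh(r/\eps)}$ because faithfulness is tested by enumeration. Our argument does not settle the question from~\cite{EKMPS} of whether $K_{d,d}$-free graphs admit lossy kernels of size $f(\eps)\,k^{\Oh(d^2)}$, since Lemma~\ref{lem:small} relies on small weak coloring numbers.

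\end{document}
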